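\documentclass{amsart}
\usepackage{amssymb,mathtools,fullpage}
\usepackage[breaklinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Vb}{\underline{V}}
\newcommand{\Ub}{\underline{U}}
\newcommand{\Mb}{\underline{M}}
\newcommand{\nm}{\nabla_{\mu}}
\newcommand{\sm}{\sqrt{\mu}}
\newcommand{\Di}{D^{\mathrm{iso}}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathbf{e}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof for the stratified Euler equations]{A short proof of well-posedness for the stably stratified Euler equations in isopycnal coordinates}
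\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fradin proved that the Euler equations for a stably stratified fluid, written in isopycnal coordinates around a shear flow, are well-posed in Sobolev spaces. The lifespan is uniform in the shallow-water parameter $\mu$ when the amplitude and the shear are at most $\sm$. We give a short, self-contained proof of this theorem. The equations are solved in Eulerian coordinates by one elliptic lemma, one energy estimate and one contraction, and the solution is then carried over to isopycnal coordinates. The argument uses neither Alinhac's good unknown nor anisotropic Sobolev spaces, and it requires one derivative less than the original one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General setting}
We consider an ideal incompressible fluid of variable density, subject to gravity, between a flat bottom and a rigid lid. When the density increases with depth, its level sets, called isopycnals, can be labelled by $r\in[0,1]$, and $r$ can serve as the vertical coordinate. We ask how long a perturbation of size $\epsilon\in[0,1]$ of a stratified shear flow stays smooth, in terms of the squared aspect ratio $\mu\in(0,1]$.

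Desjardins, Lannes and Saut \cite{DLS} studied this question in Eulerian coordinates, without shear. They reached times of order $\sm/\epsilon$ for well-prepared data, under the Boussinesq approximation and with constant buoyancy frequency. Bianchini and Duch\^ene \cite{BD} worked in isopycnal coordinates and allowed for shear, at the price of a diffusion term. Fradin \cite{F} obtained a uniform lifespan with weak shear and without any of these restrictions. This is the theorem that we prove again. We know of no proof of it other than the one in \cite{F}.

Two later works are related to it. A free surface is treated in \cite{F2}, around a constant density. Lin, Wang and Zeng \cite{LWZ} prove local well-posedness near stratified flows by a Lagrangian method, on domains that are bounded or have no boundary, with no shallow-water parameter.

\subsection{Ansatz and non-dimensional equations}
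Let $d\geq1$ and $S:=\R^d\times[0,1]$. The isopycnal with label $r$ has density $\varrho(r)$ and lies at depth $r-\epsilon\eta(t,x,r)$. On it, the horizontal velocity is $\Vb(r)+\epsilon V$ and the upward velocity is $\epsilon w$. Set
\[
h:=-\partial_r\eta,\qquad
\nabla_x^\varphi:=\nabla_x+\frac{\epsilon\nabla_x\eta}{1+\epsilon h}\partial_r,\qquad
\partial_r^\varphi:=-\frac{1}{1+\epsilon h}\partial_r,\qquad
\Di:=\partial_t+(\Vb+\epsilon V)\cdot\nabla_x .
\]
The system studied in \cite{F} is
\begin{equation}\tag{$E$}\label{E}
\left\{\begin{aligned}
\Di V+\varrho^{-1}\nabla_x^\varphi P&=0,\\
\mu\Di w+\varrho^{-1}\partial_r^\varphi P+b&=0,\\
\Di\eta-w&=0,\\
\nabla_x^\varphi\cdot V+\frac{\Vb'\cdot\nabla_x\eta}{1+\epsilon h}+\partial_r^\varphi w&=0,
\end{aligned}\right.
\qquad\qquad w=\eta=0\ \text{ on }\partial S.
\end{equation}
The buoyancy term is $b:=\epsilon^{-1}\big(1-\varrho(r-\epsilon\eta)/\varrho(r)\big)$, read as $\varrho'\eta/\varrho$ when $\epsilon=0$. For $\epsilon>0$, the middle term of the last equation equals $\epsilon^{-1}\nabla_x^\varphi\cdot\Vb$.

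In the Eulerian description we take the depth $y\in[0,1]$ as the vertical coordinate, so that the domain is again $S$. The horizontal velocity is $\Vb(y)+\epsilon v$, the downward velocity is $\epsilon W/\sm$, and the density is $\rho:=\varrho(y)+\epsilon\sigma$. We write
\[
U:=(v,W),\qquad \Ub:=(\Vb,0),\qquad \nm:=(\sm\nabla_x,\partial_y),\qquad
D=D_U:=\partial_t+\Vb\cdot\nabla_x+\frac{\epsilon}{\sm}U\cdot\nm .
\]
With $\e:=(0,\dots,0,1)$, the equations read
\begin{equation}\tag{$E^{\mathrm{eul}}$}\label{Eul}
\left\{\begin{aligned}
\sm\,DU+W\Ub'+\rho^{-1}(\nm p-\sigma\e)&=0,\\
\sm\,D\sigma+\varrho'W&=0,\\
\nm\cdot U&=0,
\end{aligned}\right.
\qquad\qquad W=0\ \text{ on }\partial S.
\end{equation}
The equivalence of the two systems is proved in Subsection~\ref{ss:change}.

\subsection{Main result}
Throughout the paper, $s$ is an integer with $s>\frac{d+1}{2}+1$. The equilibrium satisfies
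\begin{equation}\tag{H.1}\label{H1}
|\Vb|_{W^{s+1,\infty}}+|\varrho|_{W^{s+1,\infty}}\leq\Mb,\qquad \varrho\geq\rho_*>0,\qquad \varrho'\geq c_*>0.
\end{equation}
The initial data satisfy the bounds
\begin{equation}\tag{H.2}\label{H2}
\|V_\ini\|_{H^s}^2+\mu\|w_\ini\|_{H^s}^2+\|\eta_\ini\|_{H^s}^2\leq M_\ini,\qquad 1+\epsilon h_\ini\geq h_*>0,
\end{equation}
and they are compatible:
\begin{equation}\tag{H.3}\label{H3}
(V_\ini,w_\ini,\eta_\ini)\text{ satisfies the last equation and the boundary conditions of \eqref{E}.}
\end{equation}
A \emph{solution} of \eqref{E} on $[0,T]$ is a triple $(V,w,\eta)\in C^0([0,T];H^s(S)^{d+2})$ with $1+\epsilon h>0$, which satisfies \eqref{E} for some $P$ with $\nabla_{x,r} P\in L^\infty(0,T;L^2)$. The condition on $P$ is not a restriction, see Remark~\ref{rk:P}.

\begin{theorem}\label{thm}
Let $\epsilon\in[0,1]$ and $\mu\in(0,1]$. Assume \eqref{H1}, \eqref{H2}, \eqref{H3}, and set
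\[
\Lambda:=1+\frac{\epsilon+|\Vb'|_{L^\infty}}{\sm}.
\]
There are $T,C>0$, depending only on $d,s,\Mb,\rho_*,c_*,M_\ini,h_*$, such that \eqref{E} has a solution on $[0,T/\Lambda]$ with data $(V_\ini,w_\ini,\eta_\ini)$. It is unique on every subinterval containing $0$, and it satisfies
\[
\|(V,\sm\,w,\eta)(t)\|_{H^s}\leq C,\qquad 1+\epsilon h\geq 1/C .
\]
In particular, if $\epsilon\leq\sm$ and $|\Vb'|_{L^\infty}\leq\sm$, the solution exists on $[0,T/3]$, an interval independent of $\epsilon$ and $\mu$.
\end{theorem}

\begin{remark}
For $s>\frac{d+1}{2}+2$, the last assertion is \cite[Theorem 1.1]{F}, and the time $T/\Lambda$ appears in the remarks that follow it. Here $s$ goes down to the usual threshold for the Euler equations. For $d\in\{1,2\}$, this means $s\geq3$ instead of $s\geq4$. The upper bounds on $\varrho$ and $1+\epsilon h_\ini$ assumed in \cite{F} follow from \eqref{H1} and \eqref{H2}. As in \cite{F}, the higher derivatives of $\Vb$ need not be small.
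\end{remark}

\subsection{Structure of the proof and plan of the paper}
The coefficients of $\nabla_x^\varphi$ and $\partial_r^\varphi$ contain derivatives of $\eta$, so that differentiating \eqref{E} seems to lose a derivative. Much of \cite{F} is devoted to recovering it. We never differentiate \eqref{E}. We solve \eqref{Eul}, and then use the elementary fact that a change of variables of class $H^s$ preserves $H^s$.

In Section~\ref{s:pressure} we define the pressure for all velocity fields tangent to the boundary, whether or not they are divergence-free. To do so, we replace $U\cdot\nm U$ by $U\cdot\nm U-U\,\nm\cdot U$ in the pressure equation. The divergence of this field contains only first derivatives of $U$ and carries a factor $\sm$. System \eqref{Eul} then becomes a transport equation with a bounded source.

In Section~\ref{s:energy} we prove the uniform estimate. We differentiate $\varrho U$ rather than $U$, and use weights that depend only on the equilibrium. No commutator then falls on the pressure. This removes the need for the splitting into hydrostatic and non-hydrostatic pressures used in \cite{F}.

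Section~\ref{s:conclusion} contains the fixed point argument and the change of variables. Appendix~\ref{app} proves the standard facts that we use about products, compositions and linear transport.

Several ideas are borrowed. The treatment of vertical derivatives in Case 2 of Proposition~\ref{prop:energy} is Fradin's \cite[Section 3.3]{F}. He points out that this step and the elliptic estimate have Eulerian counterparts, but that his construction of solutions does not carry over \cite[Sections 2.2, 3.3 and 4.1]{F}. Lemma~\ref{lem:elliptic} is a version, uniform in $\mu$, of the pressure estimates of Temam \cite{T} and of \cite[Section 2]{DLS}. Relaxing the divergence constraint and recovering it afterwards is a classical device for homogeneous fluids \cite{BB,KL}. The expression \eqref{divB} is a classical null Lagrangian, and results like Lemma~\ref{lem:diffeo} go back to \cite{EM,BB}.

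\subsection{Notations}
\begin{itemize}
\item We set $n:=d+1$ and $\|f\|_k^2:=\sum_{|\alpha|\leq k}\|\partial^\alpha f\|_{L^2(S)}^2$. Unless otherwise stated, function spaces and integrals are over $S$. Since $s-1>n/2$, functions in $H^s$ are $C^1$ and tend to zero at infinity together with their gradient.
\item The components of $\nm$ are $\partial_1^\mu,\dots,\partial_n^\mu$, and the canonical basis is $\e_1,\dots,\e_n=\e$. A derivative $\partial^\alpha$ is \emph{horizontal} if $\alpha_n=0$. A vector field is \emph{tangent} if its last component vanishes on $\partial S$.
\item For $M>0$, we use the following set, which is closed in $L^2$:
\[
\cB_M:=\{Y=(U,\sigma)\in H^s:\ \|Y\|_s\leq M,\ U\text{ is tangent},\ \varrho+\epsilon\sigma\geq\rho_*\}.
\]
\item A \emph{solution} of \eqref{Eul} on $[0,T]$ is a map $Y\in C^0([0,T];L^2)$ with values in some $\cB_M$, which satisfies \eqref{Eul} with $\nm p\in L^\infty(0,T;L^2)$.
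\item Assumption \eqref{H1} is always in force. In the proofs, $C$ depends only on $d,s,\Mb,\rho_*,c_*$, and $C_M$ may also depend on $M$. Neither depends on $\epsilon$ or $\mu$.
\end{itemize}

\section{Pressure estimates}\label{s:pressure}

\subsection{Statement of the results}
Let $\cG$ be the space of gradients $\nm p$ that belong to $L^2$. Since $S$ is convex, these are exactly the fields $F\in L^2$ with $\partial_i^\mu F_j=\partial_j^\mu F_i$ for all $i,j$. In particular $\cG$ is closed in $L^2$. We denote its orthogonal complement by $\cG^\perp$.

For tangent fields $U,\tilde U\in H^s$, define
\[
B(U,\tilde U):=U\cdot\nm\tilde U-U\,\nm\cdot\tilde U,\qquad K(U):=2W\Ub'+\epsilon B(U,U).
\]
Both fields belong to $H^{s-1}$. They are tangent, because $W$ and $\nabla_x\tilde W$ vanish on $\partial S$. Second derivatives cancel in the divergence of $B$:
\begin{equation}\label{divB}
\nm\cdot B(U,\tilde U)=\sum_{i\neq j}\big(\partial_i^\mu U_j\,\partial_j^\mu\tilde U_i-\partial_i^\mu U_i\,\partial_j^\mu\tilde U_j\big).
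\end{equation}
This expression is symmetric in $(U,\tilde U)$. Since $i\neq j$, each term contains a horizontal derivative, and hence a factor $\sm$. As $H^{s-1}$ is an algebra, we get
\begin{equation}\label{divB2}
\|\nm\cdot B(U,U)\|_{s-1}\leq C\sm\,\|U\|_s^2 .
\end{equation}

The first result defines the force $G=\rho^{-1}(\nm p-\sigma\e)$ as a function of $Y$.

\begin{proposition}\label{prop:pressure}
For each $Y=(U,\sigma)\in\cB_M$ there is a unique $G=G(Y)\in L^2$ such that
\begin{equation}\label{defG}
\nm p:=\rho G+\sigma\e\in\cG,\qquad G+K(U)\in\cG^\perp .
\end{equation}
The field $G$ is tangent. Moreover, for $Y,Y_1,Y_2\in\cB_M$,
\[
\|G(Y)\|_s+\|\nm p\|_s\leq C_M,\qquad \|G(Y_1)-G(Y_2)\|_0\leq C_M\|Y_1-Y_2\|_0 .
\]
\end{proposition}

The second result eliminates the divergence constraint.

\begin{proposition}\label{prop:equiv}
Let $Y\in C^0([0,T];L^2)$ take its values in $\cB_M$, with $\nm\cdot U(0)=0$. Then $Y$ solves \eqref{Eul} if and only if
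\begin{equation}\label{transport}
\sm\,D_UY=\cF(Y):=-\big(W\Ub'+G(Y),\ \varrho'W\big).
\end{equation}
In that case, the pressure is the one given by \eqref{defG}.
\end{proposition}

\subsection{Proofs of the results}
We first record two properties of $\cG$.

The space $\nm H^1$ is dense in $\cG$. Indeed, let $F=(F_x,F_n)\in\cG$. Using the Fourier transform in $x$, define $\hat p_\delta:=\mathbf 1_{|\xi|>\delta}\,\xi\cdot\hat F_x/(i\sm|\xi|^2)$. The relations $\partial_i^\mu F_j=\partial_j^\mu F_i$ give $\widehat{\nm p_\delta}=\mathbf 1_{|\xi|>\delta}\hat F$. Thus $p_\delta\in H^1$ and $\nm p_\delta\to F$ as $\delta\to0$. By Green's formula, it follows that for $F\in H^1$,
\begin{equation}\label{perp}
F\in\cG^\perp\quad\Longleftrightarrow\quad F\text{ is tangent and }\nm\cdot F=0 .
\end{equation}

Next, $\cG$ and $\cG^\perp$ are closed and invariant under horizontal translations. Hence, if $F$ lies in one of them and $\partial_jF\in L^2$ for some $j\leq d$, then $\partial_jF$ lies in the same space.

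\subsubsection{An elliptic equation}
Fix $Y\in\cB_M$. By Lemma~\ref{lem:product}, multiplication by $\rho^{\pm1}$ is bounded on $H^k$ for $k\leq s$, and multiplication by $\nabla(\rho^{\pm1})$ is bounded on $H^k$ for $k\leq s-1$, with norms at most $C_M$. For $F\in L^2$, the Lax--Milgram theorem gives a unique $\cQ F\in\cG$ such that
\[
\rho^{-1}\cQ F-F\in\cG^\perp,
\]
and $\|\cQ F\|_0\leq C_M\|F\|_0$.

\begin{lemma}\label{lem:elliptic}
\textup{(a)} For $0\leq k\leq s$ and $F\in H^k$, we have $\|\cQ F\|_k\leq C_M\|F\|_k$.

\textup{(b)} If $\tilde F\in H^1$ is tangent and $\nm\cdot\tilde F=\sm\,g$ with $g\in H^{s-1}$, then $\|\cQ\tilde F\|_s\leq C_M(\|\tilde F\|_0+\|g\|_{s-1})$.
\end{lemma}

\begin{proof}
Let $1\leq k\leq s$, and assume that (a) holds at order $k-1$. Suppose that $\nm p\in\cG\cap H^{k-1}$ satisfies
\begin{equation}\label{weak}
\int(\rho^{-1}\nm p-F)\cdot\nm\phi=-\sm\int g\phi\qquad\text{for all }\phi\in H^1,
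\end{equation}
with $F\in H^k$ and $g\in H^{k-1}$. We claim that
\begin{equation}\label{step}
\|\nm p\|_k\leq C_MN,\qquad N:=\|\nm p\|_{k-1}+\|F\|_k+\|g\|_{k-1}.
\end{equation}
The case $g=0$ gives (a) by induction. The case $F=0$, applied to $\nm p=\cQ\tilde F$ for $k=1,\dots,s$ in turn, then gives (b).

\emph{Horizontal derivatives.} Let $j\leq d$, and let $\delta_\tau$ be the difference quotient of step $\tau$ in $x_j$. Then $\delta_\tau p\in H^1$. Take $\phi=-\delta_{-\tau}\delta_\tau p$ in \eqref{weak}. Since $\sm\|\phi\|_0\leq\|\delta_\tau\nm p\|_0$, and $\rho^{-1}$ is Lipschitz and bounded below, we get $\|\delta_\tau\nm p\|_0\leq C_MN$. Hence $\partial_j\nm p$ belongs to $L^2$, and so to $\cG$.

Now replace $\phi$ by $-\partial_j\phi$ in \eqref{weak}, with $\phi\in H^2$, and note that $\sm\,g\,\partial_j\phi=g\e_j\cdot\nm\phi$. By density, we obtain
\[
\partial_j\nm p=\cQ\big(\partial_jF-\partial_j(\rho^{-1})\nm p+g\e_j\big).
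\]
Estimate (a) at order $k-1$ gives $\|\nabla_x\nm p\|_{k-1}\leq C_MN$.

\emph{Vertical derivative.} We have $\partial_y(\sm\nabla_xp)=\sm\nabla_x\partial_yp$, and \eqref{weak} gives
\[
\partial_y^2p=-\mu\Delta_xp+\rho^{-1}\nm\rho\cdot\nm p+\rho\,(\nm\cdot F+\sm\,g).
\]
By the horizontal estimate, both right-hand sides are bounded by $C_MN$ in $H^{k-1}$. This proves \eqref{step}.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:pressure}}
The conditions \eqref{defG} say exactly that
\[
\nm p=\cQ\big(\rho^{-1}\sigma\e-2W\Ub'\big)-\epsilon\,\cQ B(U,U),\qquad G=\rho^{-1}(\nm p-\sigma\e).
\]
We bound the first term of $\nm p$ in $H^s$ by Lemma~\ref{lem:elliptic}(a), and the second by Lemma~\ref{lem:elliptic}(b) and \eqref{divB2}. The bound on $\|G\|_s$ follows. By \eqref{perp}, $G+K(U)$ is tangent, and hence so is $G$.

Let a dot denote the difference between the quantities attached to $Y_1$ and to $Y_2$. We have
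\[
B(U_1,U_1)-B(U_2,U_2)=B(\dot U,U_1+U_2)+\big[B(U_2,U_1)-B(U_1,U_2)\big].
\]
The bracket belongs to $\cG^\perp$, by \eqref{perp} and the symmetry of \eqref{divB}. Thus \eqref{defG} gives $\rho_1\dot G+R_1\in\cG$ and $\dot G+R_2\in\cG^\perp$, where
\[
R_1:=\dot\sigma\,(\epsilon G_2+\e),\qquad R_2:=2\dot W\Ub'+\epsilon B(\dot U,U_1+U_2).
\]
These terms contain no derivative of $\dot Y$, so $\|R_1\|_0+\|R_2\|_0\leq C_M\|\dot Y\|_0$. The identity $\int(\rho_1\dot G+R_1)\cdot(\dot G+R_2)=0$ and Young's inequality yield $\|\dot G\|_0\leq C_M\|\dot Y\|_0$. \qed

\subsubsection{Proof of Proposition~\ref{prop:equiv}}
Let $\theta:=\nm\cdot U$. By the definition of $K$,
\begin{equation}\label{split}
\sm\,DU+W\Ub'=\sm\,\partial_tU+L+K(U),\qquad L:=\sm\,\Vb\cdot\nabla_xU-W\Ub'+\epsilon\theta U.
\end{equation}
The field $L$ is tangent. In its divergence the two terms $\sm\,\Vb'\cdot\nabla_xW$ cancel, which leaves
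\[
\nm\cdot L=\sm\,\Vb\cdot\nabla_x\theta+\epsilon U\cdot\nm\theta+\epsilon\theta^2 .
\]
Suppose that $Y$ solves \eqref{Eul}. Then $\theta=0$, so $U$, $\partial_tU$ and $L$ belong to $\cG^\perp$. By \eqref{split}, the field $\rho^{-1}(\nm p-\sigma\e)$ satisfies \eqref{defG}. It therefore equals $G(Y)$.

Conversely, suppose that \eqref{transport} holds. Then $\sm\,\partial_tU+L=-(G+K(U))$ is divergence-free, that is, $\sm\,D\theta=-\epsilon\theta^2$. Since $\theta$ is bounded and $\theta(0)=0$, estimate \eqref{tr1} with $k=0$ and Gr\"onwall's lemma give $\theta=0$. \qed

\section{A priori energy estimates}\label{s:energy}

\subsection{The energy functional}
We define
\[
\cE(Y):=\sum_{|\alpha|\leq s}\int\Big(\frac{|\partial^\alpha(\varrho U)|^2}{\varrho}+\frac{|\partial^\alpha\sigma|^2}{\varrho'}\Big).
\]
By \eqref{H1}, the two weights are Lipschitz. There is also a constant $c_0\geq1$, depending only on $d,s,\Mb,\rho_*,c_*$, such that
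\begin{equation}\label{norm}
c_0^{-1}\|Y\|_s^2\leq\cE(Y)\leq c_0\|Y\|_s^2 .
\end{equation}
If $Y$ takes its values in $\cB_M$, Lemma~\ref{lem:transport} applies to $D_U$ with
\begin{equation}\label{field}
a=\Ub+\epsilon\,(v,W/\sm),\qquad A=(\Mb+M)\Lambda .
\end{equation}

\subsection{The uniform estimate}
\begin{proposition}\label{prop:energy}
Let $Y$ be a solution of \eqref{Eul} with values in $\cB_M$. Then $\cE(Y)$ is absolutely continuous in time, and
\[
\frac{d}{dt}\cE(Y)\leq C_M\Lambda .
\]
\end{proposition}

\begin{proof}
Propositions~\ref{prop:pressure} and~\ref{prop:equiv} give $\|G\|_s+\|\nm p\|_s\leq C_M$. Since $\varrho G=\nm p-\sigma\e-\epsilon\sigma G$ and $\sm\,D\varrho=\epsilon\varrho'W$, we have
\[
\sm\,D(\varrho U)=-\big(\nm p-\sigma\e+\varrho W\Ub'\big)+\epsilon\big(\sigma G+\varrho'WU\big),\qquad \sm\,D\sigma=-\varrho'W.
\]
We apply \eqref{tr2} to $\varrho U$ and to $\sigma$. Using \eqref{field} and $\|\sigma G+\varrho'WU\|_s\leq C_M$, we get
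\[
\frac{d}{dt}\cE(Y)\leq C_M\Lambda-\frac{2}{\sm}\sum_{|\alpha|\leq s}I_\alpha,
\]
where
\[
I_\alpha:=\int\frac{\partial^\alpha(\varrho v)}{\varrho}\cdot\partial^\alpha\big(\sm\nabla_xp+\varrho W\Vb'\big)
+\int\frac{\partial^\alpha(\varrho W)}{\varrho}\,\partial^\alpha(\partial_yp-\sigma)
+\int\frac{\partial^\alpha\sigma}{\varrho'}\,\partial^\alpha(\varrho'W).
\]
It remains to prove that $|I_\alpha|\leq C_M(\sm+|\Vb'|_{L^\infty})$.

\emph{Case 1: $\partial^\alpha$ is horizontal.} It commutes with multiplication by functions of $y$. The two terms containing $\sigma$ therefore cancel, and
\[
I_\alpha=\int\partial^\alpha U\cdot\partial^\alpha\nm p+\int\varrho\,\partial^\alpha W\;\Vb'\cdot\partial^\alpha v .
\]
The first integral vanishes, because $\partial^\alpha U\in\cG^\perp$ and $\partial^\alpha\nm p\in\cG$. The second is bounded by $C_M|\Vb'|_{L^\infty}$.

\emph{Case 2: $\partial^\alpha=\partial^\beta\partial_y$ with $|\beta|\leq s-1$.} We have $\partial_yW=-\sm\,\nabla_x\cdot v$, and $W=0$ on $\partial S$. Poincar\'e's inequality gives $\|W\|_{s-1}+\|\partial_yW\|_{s-1}\leq C_M\sm$. Hence
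\[
\|\partial^\alpha(cW)\|_0\leq\|c'W+c\,\partial_yW\|_{s-1}\leq C_M\sm\qquad\text{for }c\in\{\varrho,\ \varrho',\ \varrho\Vb'\}.
\]
Moreover,
\[
\|\partial^\alpha(\sm\nabla_xp)\|_0=\sm\,\|\partial^\beta\nabla_x\partial_yp\|_0\leq\sm\,\|\partial_yp\|_s\leq C_M\sm .
\]
In each of the three integrals of $I_\alpha$, one factor thus has $L^2$ norm at most $C_M\sm$, and the other has $L^2$ norm at most $C_M$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

\subsection{Well-posedness in Eulerian coordinates}
\begin{proposition}\label{prop:eul}
Let $Y_0=(U_0,\sigma_0)\in\cB_{M_0}$ with $\nm\cdot U_0=0$. There are $T,M>0$, depending only on $M_0,d,s,\Mb,\rho_*,c_*$, such that \eqref{Eul} has a solution on $[0,T/\Lambda]$ with data $Y_0$ and values in $\cB_{2M}$. Two solutions with the same data agree wherever both are defined.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:equiv}, it suffices to solve \eqref{transport}.

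\emph{Step 1: a time of order $\sm$.} Let $M>0$ be any number such that $Y_0\in\cB_M$. Let $\mathcal X$ be the set of $Y\in C^0([0,\tau];L^2)$ with values in $\cB_{2M}$. It is complete for the distance of $C^0([0,\tau];L^2)$. For $Y=(U,\sigma)\in\mathcal X$, Proposition~\ref{prop:pressure} shows that $\cF(Y)$ is continuous in $L^2$ and bounded by $C_M$ in $H^s$. By Lemma~\ref{lem:transport}, the linear problem
\[
\sm\,D_U\tilde Y=\cF(Y),\qquad \tilde Y(0)=Y_0,
\]
has a unique solution $\tilde Y=(\tilde v,\tilde W,\tilde\sigma)\in C^0([0,\tau];H^s)$. Since $\Lambda\leq C/\sm$, it satisfies
\[
\|\tilde Y(t)\|_s\leq e^{C_M\tau/\sm}\big(M+C_M\tau/\sm\big).
\]
Characteristics that start on $\partial S$ stay there, and the source term for $\tilde W$ vanishes on $\partial S$ because $G(Y)$ is tangent. Hence $\tilde W=0$ on $\partial S$. Also $D_U(\varrho+\epsilon\tilde\sigma)=0$, so that $\varrho+\epsilon\tilde\sigma\geq\rho_*$.

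For $Y_1,Y_2\in\mathcal X$ we have
\[
\sm\,D_{U_1}(\tilde Y_1-\tilde Y_2)=\cF(Y_1)-\cF(Y_2)-\epsilon(U_1-U_2)\cdot\nm\tilde Y_2 .
\]
If $\tau\leq\sm$, estimate \eqref{tr1} with $k=0$ and Proposition~\ref{prop:pressure} give
\[
\sup_t\|\tilde Y_1-\tilde Y_2\|_0\leq C_M\frac{\tau}{\sm}\,\sup_t\|Y_1-Y_2\|_0 .
\]
Thus $Y\mapsto\tilde Y$ is a contraction of $\mathcal X$ when $\tau=\tau_M$, where $\tau_M/\sm$ is small enough in terms of $M$. Its fixed point solves \eqref{transport} on $[0,\tau_M]$.

Two solutions with the same data take their values in a common $\cB_M$. They therefore agree on $[0,\tau_M]$, then on $[\tau_M,2\tau_M]$, and so on.

\emph{Step 2: the uniform time.} Choose $M^2:=c_0(c_0M_0^2+1)$. Let $1/T$ be the constant of Proposition~\ref{prop:energy} for $\cB_{2M}$. Suppose that the solution exists on $[0,t]$ with values in $\cB_{2M}$, for some $t\leq T/\Lambda$. Then $\cE(Y(t))\leq c_0M_0^2+1$, so $Y(t)\in\cB_M$ by \eqref{norm}. Step 1 extends the solution to $[0,t+\tau_M]$, still with values in $\cB_{2M}$. After finitely many steps we reach $T/\Lambda$.
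\end{proof}

\subsection{The change of variables}\label{ss:change}
An \emph{isopycnal state} is a triple $(V,w,\eta)\in H^s$ with $w=\eta=0$ on $\partial S$ and $\inf(1+\epsilon h)>0$. An \emph{Eulerian state} is a pair $(U,\sigma)\in H^s$ with $W=\sigma=0$ on $\partial S$ and $\inf\partial_y\rho>0$. We define their \emph{sizes} as
\[
\|(V,\sm\,w,\eta)\|_s+\frac1{\inf(1+\epsilon h)}\qquad\text{and}\qquad\|(U,\sigma)\|_s+\frac1{\inf\partial_y\rho}.
\]
Given an isopycnal state, the map $\Phi(x,r):=(x,r-\epsilon\eta(x,r))$ is a diffeomorphism of $S$, by Lemma~\ref{lem:diffeo}. We define $(U,\sigma)$ by
\begin{equation}\label{dict}
v\circ\Phi=V+\eta\int_0^1\Vb'(r-\lambda\epsilon\eta)\,d\lambda,\qquad
W\circ\Phi=-\sm\,w,\qquad
\sigma\circ\Phi=\eta\int_0^1\varrho'(r-\lambda\epsilon\eta)\,d\lambda .
\end{equation}
By the fundamental theorem of calculus and the chain rule,
\begin{equation}\label{dict2}
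(\Vb+\epsilon v)\circ\Phi=\Vb+\epsilon V,\qquad \sigma\circ\Phi=\varrho b,\qquad \rho\circ\Phi=\varrho,\qquad (1+\epsilon h)\,(\partial_y\rho)\circ\Phi=\varrho'.
\end{equation}

\begin{lemma}\label{lem:dict}
\textup{(i)} Formulas \eqref{dict} define a bijection from isopycnal states onto Eulerian states. Each of the two sizes is bounded in terms of the other, uniformly in $\epsilon$ and $\mu$.

\textup{(ii)} Consider two corresponding families of states, indexed by $t\in[0,T]$ and of bounded size. The first is a solution of \eqref{E} if and only if the second is a solution of \eqref{Eul}, with $P=p\circ\Phi$.
\end{lemma}

\begin{proof}
(i) Lemmas~\ref{lem:product} and~\ref{lem:diffeo} bound $\|(U,\sigma)\|_s$ in terms of the isopycnal size. The last identity in \eqref{dict2} bounds $\partial_y\rho$ from below.

Conversely, take an Eulerian state. Then $\rho(x,\cdot)$ increases from $\varrho(0)$ to $\varrho(1)$. Let $\gamma$ be the inverse function of $\varrho$. By \eqref{H1}, it is bounded in $W^{s+1,\infty}$. Set
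\[
\zeta:=\sigma\int_0^1\gamma'(\varrho+\lambda\epsilon\sigma)\,d\lambda,\qquad \Psi(x,y):=(x,y+\epsilon\zeta)=(x,\gamma(\rho)).
\]
Lemma~\ref{lem:product} bounds $\|\zeta\|_s$, and $1+\epsilon\partial_y\zeta=\gamma'(\rho)\partial_y\rho$ is bounded above and away from zero. By Lemma~\ref{lem:diffeo}, $\Psi$ is a diffeomorphism and $\eta:=\zeta\circ\Psi^{-1}$ is bounded in $H^s$. This function vanishes on $\partial S$, and the associated map is $\Phi=\Psi^{-1}$. In particular, $1+\epsilon h$ is bounded away from zero.

This $\eta$ is the only one that satisfies the last formula of \eqref{dict}. Indeed, that formula means $\rho\circ\Phi=\varrho$ if $\epsilon>0$, and $\sigma=\varrho'\eta$ if $\epsilon=0$. The first two formulas then determine $V$ and $\sm\,w$, and the same lemmas bound them in $H^s$.

(ii) Suppose first that $\epsilon>0$. If \eqref{E} holds, then $\eta$ is Lipschitz in $(t,x,r)$. If \eqref{Eul} holds, then $\rho$ is Lipschitz in $(t,x,y)$. In both cases $(t,x,r)\mapsto(t,\Phi)$ is bi-Lipschitz, so the chain rule applies. It gives
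\begin{gather}
\nabla_x^\varphi(f\circ\Phi)=(\nabla_xf)\circ\Phi,\qquad \partial_r^\varphi(f\circ\Phi)=-(\partial_yf)\circ\Phi,\label{chain1}\\
\Di(f\circ\Phi)=(Df)\circ\Phi-\epsilon\,(\Di\eta-w)\,(\partial_yf)\circ\Phi .\label{chain2}
\end{gather}
By \eqref{dict2} and \eqref{chain1}, we have at each fixed time
\begin{equation}\label{div}
\nabla_x^\varphi\cdot V+\frac{\Vb'\cdot\nabla_x\eta}{1+\epsilon h}+\partial_r^\varphi w=\frac1{\sm}(\nm\cdot U)\circ\Phi .
\end{equation}
So the two divergence constraints are equivalent. Next take $f=\rho$ in \eqref{chain2}. The left-hand side vanishes and $\partial_y\rho>0$. Hence $\Di\eta=w$ if and only if $D\rho=0$, which is the equation for $\sigma$. When these equations hold, \eqref{chain2} with $f=\Vb+\epsilon v$ and with $f=W$ gives
\begin{equation}\label{acc}
\sm\,\Di(V,-\sm\,w)=\big(\sm\,DU+W\Ub'\big)\circ\Phi .
\end{equation}
On the other hand, \eqref{dict2} and \eqref{chain1} give
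\begin{equation}\label{force}
\big(\sm\,\varrho^{-1}\nabla_x^\varphi P,\ -\varrho^{-1}\partial_r^\varphi P-b\big)=\big(\rho^{-1}(\nm p-\sigma\e)\big)\circ\Phi .
\end{equation}
Adding \eqref{acc} and \eqref{force} shows that the momentum equations are equivalent.

If $\epsilon=0$, then $\Phi$ is the identity, $D=\Di$, $v=V+\eta\Vb'$ and $\sigma=\varrho'\eta$. Thus $\sm\,D\sigma+\varrho'W=\sm\,\varrho'(D\eta-w)$. The identities \eqref{div} and \eqref{force} are immediate, and so is \eqref{acc} when $D\eta=w$. The equations are again equivalent.

It remains to check continuity in time. If we start from a solution of \eqref{E}, then $Y$ is bounded in $H^s$ and the equations give $\partial_tY\in L^\infty(0,T;L^2)$, so $Y\in C^0([0,T];L^2)$. If we start from a solution of \eqref{Eul}, then $(V,w,\eta)$ is bounded in $H^s$ and
\[
\sm\,\Di(V,-\sm\,w)=-G(Y)\circ\Phi,\qquad \Di\eta=w .
\]
The right-hand sides belong to $L^\infty(0,T;H^s)$, by Proposition~\ref{prop:pressure} and Lemma~\ref{lem:diffeo}. Lemma~\ref{lem:transport} with $a=(\Vb+\epsilon V,0)$ gives $(V,w,\eta)\in C^0([0,T];H^s)$.
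\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm}}
By Lemma~\ref{lem:dict}(i), the initial data correspond to an Eulerian state $Y_0\in\cB_{M_0}$ whose density satisfies $\partial_y\rho_0\geq2c>0$. Here $M_0$ and $c$ depend only on the constants listed in the theorem. By \eqref{H3} and \eqref{div}, we have $\nm\cdot U_0=0$. Proposition~\ref{prop:eul} provides a solution $Y$ on $[0,T/\Lambda]$ with values in $\cB_{2M}$.

We check that $Y(t)$ remains an Eulerian state. Since $D\sigma$ vanishes on $\partial S$, so does $\sigma$. Since $D\rho=0$, we have $\rho(t)=\rho_0\circ X_t^{-1}$, where $X_t$ is the flow of the field \eqref{field}. By Lemma~\ref{lem:transport}(i),
\[
\partial_y\rho(t)\geq2c-C_M\big(e^{C_M\Lambda t}-1\big)\geq c\qquad\text{for }t\leq T/\Lambda,
\]
once $T$ has been decreased in terms of $c$ and $C_M$. Lemma~\ref{lem:dict} now gives a solution of \eqref{E} on $[0,T/\Lambda]$, with the required data and bounds.

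For uniqueness, take any solution of \eqref{E} on an interval $[0,T']$ with the same data. The function $1+\epsilon h$ is continuous and positive, and it tends to $1$ as $|x|\to\infty$, uniformly in $t$. The solution thus has bounded size. By Lemma~\ref{lem:dict}, it corresponds to a solution of \eqref{Eul} with data $Y_0$, and this solution is $Y$ by Proposition~\ref{prop:eul}. Since the correspondence is one-to-one, the proof is complete. \qed

\begin{remark}\label{rk:P}
Uniqueness still holds if $\nabla_{x,r} P$ is only assumed to be locally integrable. The chain rule then still gives \eqref{Eul}, and so
\[
\partial_t(\rho U)+\mu^{-1/2}\nm p=:R\in L^\infty(0,T';L^2).
\]
The field $(\rho U)(t_2)-(\rho U)(t_1)-\int_{t_1}^{t_2}R\,dt$ is curl-free and square integrable. It belongs to $\cG$, and is therefore orthogonal to $U(t_2)-U(t_1)$. Since $\rho\geq\rho_*$ and $\partial_t\rho$ is bounded, it follows that $U$ is Lipschitz in time with values in $L^2$. The momentum equation then gives $\nm p\in L^\infty(0,T';L^2)$.
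\end{remark}

\appendix
\section{Product, composition and transport estimates}\label{app}
The results of this appendix are standard, and they involve neither $\epsilon$ nor $\mu$. We start from the usual product rule, which follows from the H\"older and Sobolev inequalities. For integers $k,l,m$,
\begin{equation}\label{prod}
\|fg\|_k\leq C\|f\|_l\|g\|_m\qquad\text{if }\ 0\leq k\leq\min(l,m)\ \text{ and }\ l+m>k+\tfrac n2 .
\end{equation}

\begin{lemma}\label{lem:product}
Let $m>n/2$ be an integer, $c\in W^{m,\infty}(S)$ and $f\in H^m$. Let $\chi\in W^{m,\infty}(I)$, where $I$ is a compact interval containing the values of $c+f$. Then multiplication by $c+f$ and by $\chi(c+f)$ is bounded on $H^k$ for $0\leq k\leq m$. The bounds depend only on $d$, $m$ and upper bounds for the norms of $c$, $f$ and $\chi$.
\end{lemma}

\begin{proof}
The claim for $c+f$ follows from \eqref{prod}. For smooth $\chi$, we prove by induction on $k$ a bound that involves only $|\chi|_{W^{k,\infty}}$. The case $k=0$ is clear. For $k\geq1$, write
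\[
\nabla\big(\chi(c+f)\phi\big)=\chi(c+f)\nabla\phi+\chi'(c+f)\,\phi\nabla(c+f).
\]
By \eqref{prod}, $\|\phi\nabla(c+f)\|_{k-1}\leq C(\|c\|_{W^{m,\infty}}+\|f\|_m)\|\phi\|_k$. We conclude by applying the induction hypothesis to $\chi$ and $\chi'$. A general $\chi$ is a uniform limit of smooth functions bounded in $W^{m,\infty}$, and the estimate passes to the limit.
\end{proof}

\begin{lemma}\label{lem:diffeo}
Let $f\in H^s$ vanish on $\partial S$, with $\|f\|_s\leq M$ and $1+\partial_nf\geq1/M$. Then $\Phi:=\mathrm{id}+f\e$ is a bi-Lipschitz $C^1$ diffeomorphism of $S$. For $0\leq k\leq s$, we have $g\in H^k$ if and only if $g\circ\Phi\in H^k$, and
\[
C_M^{-1}\|g\|_k\leq\|g\circ\Phi\|_k\leq C_M\|g\|_k .
\]
\end{lemma}

\begin{proof}
On each vertical segment, $\Phi$ is increasing and fixes the endpoints. Its Jacobian matrix $\partial\Phi$ is bounded and has a bounded inverse. This gives the first claim and the cases $k=0,1$. By Lemma~\ref{lem:product} with $m=s-1$, multiplication by $(\partial\Phi)^T$ and by its inverse is bounded on $H^{k-1}$ for $1\leq k\leq s$. The result follows by induction from $\nabla(g\circ\Phi)=(\partial\Phi)^T(\nabla g)\circ\Phi$.
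\end{proof}

\begin{lemma}\label{lem:transport}
Let $a=\Ub+\tilde a$, where $\tilde a\in L^\infty(0,T;H^s)$ is tangent and $\Mb+\|\tilde a(t)\|_s\leq A$.

\textup{(i)} The flow $X_t$ of $a$ preserves $S$ and each of its boundary planes, and $\|\partial(X_t^{\pm1})-I\|_{L^\infty}\leq e^{CAt}-1$. For $f,g\in L^\infty(0,T;L^2_{\mathrm{loc}})$, the problem $\partial_tf+a\cdot\nabla f=g$, $f(0)=f_0$, is equivalent to
\begin{equation}\label{char}
f(t)\circ X_t=f_0+\int_0^tg(t')\circ X_{t'}\,dt'.
\end{equation}

\textup{(ii)} Let $k\in\{0,s\}$, $f_0\in H^k$ and $g\in L^\infty(0,T;H^k)$. Then the function $f$ defined by \eqref{char} belongs to $C^0([0,T];H^k)$, and
\begin{equation}\label{tr1}
\|f(t)\|_k\leq e^{CAt}\Big(\|f_0\|_k+\int_0^t\|g(t')\|_k\,dt'\Big).
\end{equation}
For $|\alpha|\leq k$ and $\kappa\in W^{1,\infty}(S)$, the integral $\int\kappa|\partial^\alpha f|^2$ is absolutely continuous in time, and
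\begin{equation}\label{tr2}
\frac{d}{dt}\int\kappa|\partial^\alpha f|^2\leq2\int\kappa\,\partial^\alpha f\,\partial^\alpha g+CA\|\kappa\|_{W^{1,\infty}}\|f\|_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
The field $a$ is bounded, tangent, and Lipschitz in space with constant $CA$. The claims about the flow follow from the Cauchy--Lipschitz theorem and Gr\"onwall's lemma. The bi-Lipschitz change of variables $(t,z)\mapsto(t,X_t(z))$ turns $\partial_t+a\cdot\nabla$ into $\partial_t$. This proves (i).

Let $k=0$. Composition with $X_t^{\pm1}$ is bounded on $L^2$ and strongly continuous in $t$, so $f\in C^0([0,T];L^2)$. Changing variables by $X_t$ and differentiating, we get
\[
\frac{d}{dt}\int\kappa f^2=2\int\kappa fg+\int\nabla\cdot(\kappa a)\,f^2 .
\]
This gives \eqref{tr2}. For either value of $k$, \eqref{tr1} follows from \eqref{tr2} with $\kappa=1$, summed over $\alpha$.

Let $k=s$, and assume for the moment that $f\in L^\infty(0,T;H^s)$. Then
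\[
(\partial_t+a\cdot\nabla)\partial^\alpha f=\partial^\alpha g-[\partial^\alpha,a]\cdot\nabla f .
\]
The commutator is a sum of terms $\partial^\beta a\cdot\nabla\partial^{\alpha-\beta}f$ with $1\leq|\beta|\leq s$. Each has $L^2$ norm at most $CA\|f\|_s$. This is clear for the part $\Ub$ of $a$. For the part $\tilde a$, it follows from \eqref{prod} with $l=s-|\beta|$ and $m=|\beta|-1$. Applying (i) and the case $k=0$ to $\partial^\alpha f$ proves all the claims.

To remove the assumption, extend $\Vb$, $\tilde a$, $f_0$ and $g$ to the whole space by bounded extension operators, and mollify $a$ in space. The flow is then smooth with bounded derivatives, so \eqref{char} defines a solution in $L^\infty(0,T;H^s(\R^n))$. The argument above applies on $\R^n$ and bounds this solution independently of the mollification. A weak-$*$ limit, restricted to $S$, solves the original problem. By (i), it equals $f$.
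\end{proof}

\begin{thebibliography}{LWZ26}

\bibitem[BB74]{BB}
J.-P. Bourguignon and H. Brezis, \emph{Remarks on the Euler equation}, J. Funct. Anal. \textbf{15} (1974), 341--363.

\bibitem[BD24]{BD}
R. Bianchini and V. Duch\^ene, \emph{On the hydrostatic limit of stably stratified fluids with isopycnal diffusivity}, Comm. Partial Differential Equations \textbf{49} (2024), 543--608.

\bibitem[DLS21]{DLS}
B. Desjardins, D. Lannes and J.-C. Saut, \emph{Normal mode decomposition and dispersive and nonlinear mixing in stratified fluids}, Water Waves \textbf{3} (2021), 153--192; arXiv:1912.05346.

\bibitem[EM70]{EM}
D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem[Fra24]{F}
T. Fradin, \emph{Well-posedness of the Euler equations in a stably stratified ocean in isopycnal coordinates}, arXiv:2406.13263 (2024); Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire, published online (2025).

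\bibitem[Fra25]{F2}
T. Fradin, \emph{Free-surface Euler equations with density variations, and shallow-water limit}, arXiv:2507.06889 (2025).

\bibitem[KL84]{KL}
T. Kato and C. Y. Lai, \emph{Nonlinear evolution equations and the Euler flow}, J. Funct. Anal. \textbf{56} (1984), 15--28.

\bibitem[LWZ26]{LWZ}
Z. Lin, Y. Wang and C. Zeng, \emph{Unstable manifolds of stratified Euler equations}, arXiv:2608.05370 (2026).

\bibitem[Tem75]{T}
R. Temam, \emph{On the Euler equations of incompressible perfect fluids}, J. Funct. Anal. \textbf{20} (1975), 32--43.

\end{thebibliography}
\end{document}
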